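# Flexible n-categories, their fibrations, and the dominating number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Campbell's model category of flexible 2-categories to strict $n$-categories for all $n\le\omega$ and to Gray-categories. In dimension two we describe all fibrations and give explicit generating trivial cofibrations, solving a problem left open by Campbell. The least size of a generating set of countable trivial cofibrations in that dimension is exactly the dominating number $\mathfrak d$. The lower bound holds in every dimension $n\ge2$, and also for Joyal's model structure, which is therefore not finitely generated.

## 1. Introduction

### Known results

A 2-category is *flexible* if its underlying category is free. Let $\mathbf{Flex}$ be the category of flexible 2-categories and of 2-functors sending generating 1-cells to generators or identities. Campbell [C26, Theorems 4.9, 4.10, 5.12, 7.12] proved that $\mathbf{Flex}$ has a model structure left-induced from, and Quillen equivalent to, Lack's model structure on 2-categories [L02, L04]. It is cartesian, all its objects are cofibrant, and its fibrant objects form the category of bicategories and normal pseudofunctors. Taylor [T] has since studied related tensor products, also in dimension two.

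In other settings, Ching and Riehl [CR] construct model structures on algebraically cofibrant objects of combinatorial *simplicial* model categories. Without enrichment, Bourke and Henry [BH] obtain right semi-model structures, which are model structures under an additional hypothesis on cylinders. Some such hypothesis is needed, already for 2-categories [C26, Remark 4.11].

Campbell describes the fibrations of $\mathbf{Flex}$ only when the codomain is fibrant [C26, Theorem 6.15]. He writes that an explicit description of arbitrary fibrations "remains elusive", and compares this with Joyal's model structure. For the latter, the problem of finding explicit generating trivial cofibrations is recorded in [S]. The description of the fibrations proposed there was refuted in [C20].

### New results

Throughout, $\mathcal C$ is one of the following model categories:

* strict $n$-categories, $2\le n\le\omega$, with the folk model structure [LMW];
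* Gray-categories with Lack's model structure [L11], in which case we put $n=3$.

An object of $\mathcal C$ is *flexible* if it is freely generated by a computad in dimensions below $n$ (see §2). A cell of dimension below $n$ is *basic* if it is a generator or an identity. Let $\mathbf{Flex}(\mathcal C)$ be the category of flexible objects and maps preserving basic cells, with forgetful functor $U$ to $\mathcal C$. For $n=2$ this is $\mathbf{Flex}$.

**Theorem A.**

1. $\mathbf{Flex}(\mathcal C)$ has a combinatorial model structure left-induced along $U$. Its cofibrations are the maps sending generators injectively to generators, so every object is cofibrant. The functor $U$ has a right adjoint $Q$, and $U\dashv Q$ is a Quillen equivalence.
2. An object is fibrant if and only if, for $1\le k<n$, each $k$-cell is homotopic relative to its boundary to a basic cell. The fibrant objects form the Cauchy completion of the co-Kleisli category of $UQ$.
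3. For strict $n$-categories, the lax Gray tensor product makes $\mathbf{Flex}(\mathcal C)$ a biclosed monoidal model category, and $U$ is strong monoidal.
4. $\mathbf{Flex}(\mathcal C)$ is not cartesian closed if $n\ge3$.

The co-Kleisli maps in (2) are a normalised version of Garner's homomorphisms [Ga]. For $n=2$ they are the normal pseudofunctors. Part (4) shows that the cartesian clause of Campbell's theorem does not extend to these categories.

Now let $n=2$. Write $hX$ for the category of objects and isomorphism classes of 1-cells of $X$. Following [C26], a map $p:X\to Y$ in $\mathbf{Flex}$ is an *inner fibration* if every invertible 2-cell $pf\cong g$ with $g$ basic lifts to an invertible 2-cell $f\cong f'$ with $f'$ basic.

Define a directed graph $\Gamma(p)$ as follows.

* A vertex is a triple $(x,y,e)$, where $x\in X$, $y\in Y$, and $e:px\to y$ is an isomorphism in $hY$. Put $\hat x=(x,px,1)$.
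* An edge $(x,y,e)\to(x',y',e')$ is a pair $(f,g)$, where $f:x\to x'$ is in $hX$, $g:y\to y'$ is a **basic** 1-cell of $Y$, and $[g]\,e=e'\,p(f)$.

The *label* of a path is the composite in $hX$ of its first components. A set $S$ of vertices is *self-supporting* if, for each $v=(x,y,e)\in S$, there are paths $\hat x\to v$ and $v\to\hat x$ with label $1_x$ and all vertices in $S$. The union of all self-supporting sets is self-supporting. We call it the *core* of $p$. It contains every $\hat x$.

A family of functions $\mathbb N\to\mathbb N$ is *dominating* if every such function is pointwise bounded by a member. The least size of a dominating family is the cardinal $\mathfrak d$, and $\aleph_1\le\mathfrak d\le2^{\aleph_0}$ [B]. In §4 we present a countable trivial cofibration $j_\ell$ for each function $\ell:\mathbb N\to\mathbb N_{>0}$.

**Theorem B.** Let $\mathcal D$ be a dominating family of positive functions. For an arbitrary map $p:X\to Y$ in $\mathbf{Flex}$, the following are equivalent.

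1. $p$ is a fibration.
2. $p$ is an inner fibration with the right lifting property against $j_\ell$ for all $\ell\in\mathcal D$.
3. $p$ is an inner fibration, and for each $(x,y,e)$ in its core, $e$ lifts to an isomorphism of $hX$ with source $x$.

A set of trivial cofibrations is *generating* if the right lifting property against it characterises the fibrations. The *new objects* of a cofibration $A\to B$ are the objects, or vertices, of $B$ outside $A$.

**Theorem C.** Consider either $\mathbf{Flex}(\mathcal C)$ or simplicial sets with Joyal's model structure.

1. Some map is not a fibration, yet has the right lifting property against every trivial cofibration with finitely many new objects.
2. A generating set of trivial cofibrations, each with countably many new objects, has at least $\mathfrak d$ members.

For $\mathbf{Flex}$ the bound $\mathfrak d$ is attained.

In particular, no countable list of maps between countable simplicial sets generates Joyal's trivial cofibrations. For $n\geq 3$ and for simplicial sets we prove only the lower bound, and we do not describe all fibrations.

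## 2. Flexible objects

Dimensions of cells are always finite, and any two objects count as parallel. Write $\mathbb D_k$ for the free $k$-cell and $\partial\mathbb D_k$ for its boundary.

We use the following facts from [LMW, L11]. The model category $\mathcal C$ is combinatorial, and all its objects are fibrant. A map $p$ is a trivial fibration exactly when both of these conditions hold:

* it is surjective on objects;
* for $1\le k\le n$ and parallel $(k-1)$-cells $u,v$, every $k$-cell $pu\to pv$ lifts to a cell $u\to v$, uniquely if $k=n$.

For $k<n$, let $\mathcal C_k$ be the category of strict $k$-categories, except that in the Gray case $\mathcal C_2$ is the category of sesquicategories. Let $\tau_k$ denote the functor discarding all cells above dimension $k$. It preserves colimits, because it has a right adjoint, which inserts a unique cell between each parallel pair in each higher dimension.

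Given $A\in\mathcal C_{k-1}$ and a set $G$ of formal $k$-cells with boundaries in $A$, let $A[G]\in\mathcal C_k$ be the free extension. A map $A[G]\to Z$ is a map $A\to\tau_{k-1}Z$ together with images, having the correct boundaries, for the members of $G$.

Precisely, a *flexible object* is an $X\in\mathcal C$ with sets $G_k$ of generating $k$-cells such that $\tau_kX=(\tau_{k-1}X)[G_k]$ for $1\le k<n$. All 0-cells count as generators. We call a map *flexible* if it preserves basic cells.

We will need to count occurrences of a generator. For $1\le k<n$, let $C_k$ be the strict $n$-category with one cell in each dimension below $k$, with $k$-cells $(\mathbb N,+)$, and with a unique cell between each parallel pair in higher dimensions. Define $C_0$ similarly, with object set $\mathbb N$. Each map $C_k\to1$ is a trivial fibration. A $k$-generator $g$ of $X$ determines a map
$$\chi_g:X\to C_k$$
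in $\mathcal C$, sending $g$ to $1$ and the other $k$-generators to $0$. In particular, formal generators are distinct non-identity cells.

**Lemma 2.1.** $\mathbf{Flex}(\mathcal C)$ is locally presentable. The functor $U$ has a right adjoint $Q$, and the counit consists of trivial fibrations. Every generator of a colimit is the image of a generator of an object in the diagram.

*Proof.* Let $\mathcal F_k$ be the category of objects of $\mathcal C_k$ freely generated in all dimensions, with maps preserving basic cells. We show inductively that $\mathcal F_k$ is locally presentable and that $\mathcal F_k\to\mathcal C_k$ has a right adjoint $Q_k$. For $k=0$ both categories are $\mathbf{Set}$.

For $A\in\mathcal F_{k-1}$, let $c(A)$ be its set of $(k-1)$-cells and $\operatorname{Par}(A)$ its set of parallel pairs of such cells. Both functors preserve filtered colimits, by induction. Recording the set $E$ of basic $k$-cells identifies $\mathcal F_k$, up to equivalence, with the category of objects $A\in\mathcal F_{k-1}$ equipped with a factorisation of the diagonal
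$$c(A)\to E\to\operatorname{Par}(A).$$
The first map is necessarily injective, and the generators are the complement of its image.

Accessible categories and functors are closed under products, inserters, equifiers and pseudolimits [MP, §5.1]. Hence $\mathcal F_k$ is accessible. The colimit of a diagram $(A_i,E_i)$ is given by
$$A=\operatorname{colim}A_i,\qquad E=c(A)\sqcup_{\operatorname{colim}c(A_i)}\operatorname{colim}E_i .$$
Thus $\mathcal F_k$ is locally presentable, and $\mathcal F_k\to\mathcal F_{k-1}$ preserves colimits. For $Z\in\mathcal C_k$ with set of $k$-cells $Z_k$, the universal property of free extensions shows that $Q_kZ$ is given by
$$A=Q_{k-1}\tau_{k-1}Z,\qquad E=\operatorname{Par}(A)\times_{\operatorname{Par}(\tau_{k-1}Z)}Z_k .$$

Now $\mathbf{Flex}(\mathcal C)$ is $\lim_k\mathcal F_k$ if $n=\omega$, and is $\mathcal F_{n-1}\times_{\mathcal C_{n-1}}\mathcal C$ otherwise. The truncation functors are isofibrations, so these limits are equivalent to pseudolimits. All functors involved preserve colimits. Hence $\mathbf{Flex}(\mathcal C)$ is locally presentable, with colimits computed componentwise. The colimit formula gives the assertion about generators.

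The $Q_k$ assemble to $Q$. When $n$ is finite, an $n$-cell between parallel cells of $QZ$ is defined to be an $n$-cell between their images in $Z$. The counit is a trivial fibration by construction. ∎

**Variant 2.2.** Let $G$ be a set of 1-cells of $Z$ containing the identities. Run the construction of $QZ$, but take $E=G$ in dimension one. The resulting object $Q_GZ$ represents the maps $UB\to Z$ that send basic 1-cells into $G$. If every 1-cell of $Z$ is a composite of members of $G$, then $UQ_GZ\to Z$ is still a trivial fibration.

**Lemma 2.3.** A flexible map $i:A\to B$ is a cofibration in $\mathcal C$ if and only if it sends generators injectively to generators.

*Proof.* If $i$ is a cofibration, each $\chi_g:A\to C_k$ extends to $B$. So $ig$ is neither an identity nor the image of another generator.

Conversely, construct a lift against a trivial fibration dimension by dimension, choosing a lift of each generator outside $A$. If $n$ is finite, the lift then extends uniquely to $n$-cells. ∎

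**Lemma 2.4.** Let $u,v$ be parallel $j$-cells of a flexible object $X$. Form $X'$ by freely adjoining a cell $u\to v$, or by imposing $u=v$ if $j=n$. Then $X'$ is flexible. Its generators are those of $X$, together with the new cell if $j+1<n$.

*Proof.* The object $X'$ is a pushout along $\partial\mathbb D_{j+1}\to\mathbb D_{j+1}$. For $j=n$ this means the map identifying two parallel $n$-cells. For $k<n$, the functor $\tau_k$ preserves the pushout.

If $k\le j$, it follows that $\tau_kX'=\tau_kX$. If $k>j$, a map out of $\tau_kX'$ is a map out of $\tau_kX$ together with a $(j+1)$-cell having the prescribed boundary. Combined with $\tau_kX=(\tau_{k-1}X)[G_k]$, this is the required universal property. ∎

## 3. Proof of Theorem A

Call a flexible map a cofibration or weak equivalence if it is one in $\mathcal C$.

### The model structure

We use the following consequence of [MR, Remark 3.8], as stated in [C26, §4.1]. Let $U$ be a left adjoint from a locally presentable category to a combinatorial model category. The left-induced model structure exists, and is combinatorial, provided every map with the right lifting property against all cofibrations is a weak equivalence.

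**Proposition 3.1.** If $p:X\to Y$ has the right lifting property against all cofibrations in $\mathbf{Flex}(\mathcal C)$, then $Up$ is a trivial fibration.

*Proof.* Lifting against $\emptyset\to Y$ gives a section of $p$. So $p$ is surjective on cells of every dimension.

Suppose $u,v$ are parallel $j$-cells with $pu=pv$, and form $X'$ as in Lemma 2.4. The map $p$ extends to a flexible map $X'\to Y$, sending the new cell, if there is one, to an identity. Lifting against the cofibration $X\to X'$ gives:

$(*)$ If $j<n$, there is a cell $u\to v$ whose image is an identity. If $j=n$, then $u=v$.

The second assertion is the required uniqueness in dimension $n$.

Now let $u,v$ be parallel $(k-1)$-cells and let $z:pu\to pv$ be a $k$-cell. For $j<k$, let $s_j,t_j$ be the $j$-source and $j$-target that a cell $u\to v$ must have. Choose any $k$-cell $w$ with $pw=z$. We correct its boundary successively for $j=0,\dots,k-1$.

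Suppose the boundary is correct below dimension $j$. Then $s_j$ and $s_j(w)$ are parallel and have the same image. The same holds for $t_j(w)$ and $t_j$. By $(*)$ there are $(j+1)$-cells
$$a:s_j\to s_j(w),\qquad b:t_j(w)\to t_j$$
lying over identities. Replace $w$ by the whiskered cell $b*_jw*_ja$. Whiskering is defined and strictly unital both in strict $n$-categories and in Gray-categories. So the new cell still lies over $z$, and its boundary is correct through dimension $j$.

After $k$ steps we have a lift $u\to v$ of $z$. ∎

The model structure therefore exists, and Lemma 2.3 describes its cofibrations. The left Quillen functor $U$ reflects weak equivalences, every object of its domain is cofibrant, and the counit is a weak equivalence. So it is a Quillen equivalence. This proves (1).

### Fibrant objects

For parallel $k$-cells, write $u\simeq v$ if the maps $u,v:\mathbb D_k\to X$ are homotopic in the model category $\partial\mathbb D_k/\mathcal C$. For $n=2$ and $k=1$, this means that they are isomorphic. We show that the following are equivalent:

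* (a) $X$ is fibrant;
* (b) $X$ is a retract of some $QZ$;
* (c) for $1\le k<n$, every $k$-cell $u$ satisfies $u\simeq u'$ for some basic $u'$.

(a)⇒(b). The unit $X\to QUX$ is a section in $\mathcal C$ of the counit. It is therefore a weak equivalence, and it sends generators injectively to generators. Being a trivial cofibration with fibrant domain, it has a retraction.

(b)⇒(c). By construction, each such cell $u$ of $QZ$ is parallel to a basic cell $u'$ with the same image in $Z$. Lifting the constant homotopy along the trivial fibration $UQZ\to Z$ gives $u\simeq u'$. Condition (c) passes to retracts.

(c)⇒(a). Let $i:A\to B$ be a trivial cofibration and $s:A\to X$ a flexible map. Since $UX$ is fibrant, $s$ extends to a map $m:B\to X$ in $\mathcal C$. Choose a path object in $\mathcal C$,
$$X\xrightarrow{c}P\xrightarrow{(d_0,d_1)}X\times X .$$
Here $(d_0,d_1)$ is a fibration and $d_1$ is a trivial fibration. We construct $H:B\to P$ dimension by dimension, so that $Hi=cs$, $d_1H=m$, and $d_0H$ is flexible.

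Let $g$ be a $k$-generator outside $A$. Choose a cell $w$ of $P$ with the already prescribed boundary and with $d_1w=mg$. If $k=0$, put $Hg=w$.

If $k\ge1$, choose a homotopy relative to the boundary from $d_0w$ to a basic cell, and pair it with the constant homotopy at $mg$. Lift this relative homotopy along $(d_0,d_1)$, starting at $w$. Its other end $w'$ is parallel to $w$, has $d_0w'$ basic, and satisfies $d_1w'=mg$. Put $Hg=w'$.

If $n$ is finite, the equation $d_1H=m$ determines a unique extension to $n$-cells. Then $d_0H$ is a flexible extension of $s$, so $X$ is fibrant.

Finally, maps $QZ\to QZ'$ correspond to maps $UQZ\to Z'$, and idempotents split in $\mathbf{Flex}(\mathcal C)$. So (b) identifies the fibrant objects with the stated Cauchy completion. This proves (2).

### The tensor product

We use three known results.

* The lax Gray tensor product makes strict $n$-categories a biclosed monoidal model category. The reflection $L$ from $\omega$-categories to $n$-categories is strong monoidal [AL, §§5–6].
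* The tensor product of two free $\omega$-categories is free on the cells $x\otimes y$, where $x,y$ are generators [H, Theorem 1.35].
* The generators of a free $\omega$-category are uniquely determined (Makkai; see [Gu, Proposition 2.5]).

If $n$ is finite, a flexible $n$-category $A$ is $L\tilde A$ for a free $\omega$-category $\tilde A$ with the same generators below dimension $n$. To obtain $\tilde A$, take all $n$-cells of $A$ as $n$-generators and all relations between their composites as $(n+1)$-generators. The functor $L$ does not change cells below dimension $n$. Hence $A\otimes B$ is flexible, generated by the $x\otimes y$ of dimension below $n$.

For a $k$-cell $x$ and an $l$-cell $y$, the cell $x\otimes y$ is the image of the top cell of $\mathbb D_k\otimes\mathbb D_l$. If $x$ is an identity, the classifying map factors through the $(k+l-1)$-category $\mathbb D_{k-1}\otimes\mathbb D_l$, so $x\otimes y$ is an identity. The same holds if $y$ is an identity. Thus tensor products of flexible maps are flexible.

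By uniqueness of generators, every isomorphism between flexible $n$-categories is flexible. So the monoidal structure restricts to $\mathbf{Flex}(\mathcal C)$, and $U$ reflects isomorphisms. Since $U$ also preserves colimits, the restricted tensor product preserves colimits in each variable. It is biclosed by the adjoint functor theorem. The pushout-product axiom is inherited through $U$, and the unit is cofibrant. This proves (3).

### Failure of cartesian closedness

Let $n\ge3$, and write $[m]$ for the free category on $0\to\dots\to m$. Let $P$ be the product $[1]\times[2]$ in $\mathbf{Flex}(\mathcal C)$. Suppose that $[1]\times-$ preserves the pushout $[2]=[1]\sqcup_{[0]}[1]$. By Lemma 2.1, no 2-generator of $P$ then has its 0-source over $0\in[2]$ and its 0-target over $2\in[2]$.

Let $B$ be freely generated by the paths
$$u:00\to10\to11\to12,\qquad v:00\to01\to02\to12$$
and a 2-cell $\alpha:u\Rightarrow v$. The two coordinates define flexible maps $B\to[1]$ and $B\to[2]$, both sending $\alpha$ to an identity. They induce $\phi:B\to P$.

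The basic cell $\phi\alpha$ cannot be a generator, so it is an identity and $\phi u=\phi v$. But $\phi$ is injective on objects, so $\phi u$ and $\phi v$ are different paths of generators. This contradiction proves (4). ∎

## 4. All fibrations in dimension two

### The generating maps

We use the following construction from [C26, §3]. Given a functor from a category $F$ to the underlying category of a 2-category $Z$, we *pull back 2-cells* by declaring a 2-cell between parallel arrows of $F$ to be a 2-cell between their images. The resulting 2-functor to $Z$ is locally fully faithful.

Fix $\ell:\mathbb N\to\mathbb N_{>0}$. Let $T_\ell$ be the tree of finite sequences $\sigma=(\sigma_0,\dots,\sigma_{k-1})$ with $1\le\sigma_i\le2\ell(i)$, and write $|\sigma|=k$.

The graph $G_\ell$ has vertices $a_\sigma,b_\sigma$ for $\sigma\in T_\ell$. For each $\sigma$, with $m=\ell(|\sigma|)$, it has edges forming two paths
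$$u_\sigma:\ a_\sigma\to b_{\sigma1}\to\dots\to b_{\sigma m}\to b_\sigma,$$
$$v_\sigma:\ b_\sigma\to b_{\sigma(m+1)}\to\dots\to b_{\sigma(2m)}\to a_\sigma .$$

Form $H_\ell$ from a copy of $G_\ell$ by identifying each $b_\sigma$ with $a_\sigma$, and subdividing each edge of $u_\sigma$ and $v_\sigma$ into $\ell(|\sigma|)$ edges. Let $\rho$ be the evident functor from the free category on $G_\ell$ to the free category on $H_\ell$.

* Let $A_\ell$ be the 2-category freely generated by $H_\ell$ and invertible 2-cells $\rho u_\sigma\cong1$ and $\rho v_\sigma\cong1$, for all $\sigma$.
* Let $B_\ell$ have as underlying category the free category on $G_\ell\cup H_\ell$, glued along the vertices $a_\sigma$. Extend $\rho$ by the identity on $H_\ell$, and pull back 2-cells from $A_\ell$ along $\rho$.

Let $j_\ell:A_\ell\to B_\ell$ be the inclusion. Both 2-categories are countable.

**Lemma 4.1.** The map $j_\ell$ is a trivial cofibration, and every $u_\sigma$ is an equivalence in $B_\ell$.

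*Proof.* It is a cofibration by Lemma 2.3. Its retraction $\rho$ is locally fully faithful. Hence $j_\ell$ is locally fully faithful, and any 1-cell $w$ of $B_\ell$ between objects of $A_\ell$ is isomorphic to $j_\ell\rho w$.

The images under $\rho$ of $u_\sigma v_\sigma$ and $v_\sigma u_\sigma$ are isomorphic to identities. So $u_\sigma$ and $v_\sigma$ are inverse equivalences. Every object of $B_\ell$ is therefore equivalent to an object of $A_\ell$. ∎

### Mapping path objects

For a 2-functor $q:Z\to Z'$, let $\mathcal P(q)$ be the usual mapping path 2-category (compare [L02] and [C26, Lemma 6.14]).

* Its objects are triples $(z,z',e)$ with $e:qz\to z'$ an equivalence.
* Its 1-cells are triples $(f,g,\alpha)$ with $\alpha:e_2\circ qf\cong g\circ e_1$.
* Its 2-cells are pairs of 2-cells compatible with the $\alpha$'s.

There are projections $d_0:\mathcal P(q)\to Z$ and $d_1:\mathcal P(q)\to Z'$, and a map $c:Z\to\mathcal P(q)$ with $cz=(z,qz,1)$. Composition with an equivalence is an equivalence of hom-categories. Consequently $d_0$ is a trivial fibration of 2-categories, and so is $d_1$ if $q$ is a biequivalence.

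### Proof of Theorem B

**(1)⇒(2).** Inner fibrations are characterised by the right lifting property against a countable set of countable trivial cofibrations [C26, Example 6.4]. These adjoin, to a path of length $m\ge0$, a parallel generator isomorphic to it. The implication follows from this and Lemma 4.1.

**(2)⇒(3).** Represent each core vertex by an object of $\mathcal P(p)$, choosing $cx$ for $\hat x$. Consider the reflexive graph of 1-cells $(f,g,\alpha)$ between these objects for which $g$ is basic. Let $M$ be the free category on this reflexive graph, with 2-cells pulled back from $\mathcal P(p)$.

The maps $c,d_0,d_1$ induce
$$j:X\to M,\qquad r:M\to X,\qquad t:M\to Y,$$
with $rj=1$ and $tj=p$. The maps $j$ and $t$ are flexible, and $r$ is a locally fully faithful 2-functor. Since the core is self-supporting, for each object $w$ of $M$ we can choose 1-cells
$$u^w:jrw\to w,\qquad v^w:w\to jrw$$
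and isomorphisms $ru^w\cong1$ and $rv^w\cong1$.

Fix a core vertex $z=(x,y,e)$. Put $Z_0=\{z\}$. Let $Z_{k+1}$ consist of all objects on the paths $u^w,v^w$ for $w\in Z_k$. These sets are finite. We may therefore choose $\ell\in\mathcal D$ so that, for every $w\in Z_k$, the number $\ell(k)$ bounds:

* the lengths of $u^w$ and $v^w$;
* the length of $r(g)$, for every generator $g$ occurring in either path.

Define a map $\psi$ from $G_\ell$ to the basic 1-cells of $M$ recursively. Start with $\psi b_\emptyset=z$. If $\psi b_\sigma=w\in Z_{|\sigma|}$, put $\psi a_\sigma=jrw$, and send $u_\sigma,v_\sigma$ to $u^w,v^w$, padded with identities. This defines each $\psi b_{\sigma i}$ as an element of $Z_{|\sigma|+1}$.

Next define a flexible map $s:A_\ell\to X$. Put $sa_\sigma=r\psi b_\sigma$. For each edge $g$ of $G_\ell$, send the path $\rho g$ to the path $r\psi g$, padded with identities. Send the generating invertible 2-cells to the chosen isomorphisms.

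Extend $\psi$ to $H_\ell$ by $js$. Then $r\psi=s\rho$ on underlying categories. As $r$ is locally fully faithful, $\psi$ extends uniquely to a 2-functor $B_\ell\to M$ with $r\psi=s\rho$. This 2-functor is flexible and satisfies $\psi j_\ell=js$.

Thus $(s,t\psi)$ is a lifting problem for $j_\ell$ against $p$. Let $l$ be a solution. By Lemma 4.1, $l(u_\emptyset)$ is an equivalence with source $x$. Its image in $hY$ is
$$[tu^z]=e\circ p[ru^z]=e,$$
as required.

**(3)⇒(1).** Let $i:A\to B$ be a trivial cofibration, regarded as an inclusion. Let $s:A\to X$ and $t:B\to Y$ be flexible maps with $ps=ti$.

*Step 1: lifting the objects.* The trivial fibration $d_1:\mathcal P(i)\to B$ has a section $\varepsilon$ in $\mathbf{2Cat}$ extending $c$ on $A$. Put $r=d_0\varepsilon:B\to A$, and write $\varepsilon(b)=(rb,b,\varepsilon_b)$. Then $ri=1$, and $\varepsilon_a=1$ for $a\in A$.

Applying $\varepsilon$ to the 1-cell $\varepsilon_b$ gives $\varepsilon_b\circ r(\varepsilon_b)\cong\varepsilon_b$. Hence $r(\varepsilon_b)\cong1$. It follows that $r$ also sends a pseudo-inverse of $\varepsilon_b$ to a 1-cell isomorphic to the identity.

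Consider the vertices
$$v_b=(srb,\ tb,\ [t\varepsilon_b])\qquad(b\in B)$$
of $\Gamma(p)$. Each generator $g:b\to b'$ gives an edge $([srg],tg):v_b\to v_{b'}$. Moreover $v_{rb}=\widehat{srb}$. Decomposing $\varepsilon_b$ and a pseudo-inverse into generators therefore shows that $\{v_b\}$ is self-supporting.

By (3), there are equivalences $\varphi_b:srb\to x_b$ with $px_b=tb$, and invertible 2-cells $\mu_b:p\varphi_b\cong t\varepsilon_b$. For $b\in A$ take both to be identities.

*Step 2: lifting up to isomorphism.* The inclusion into $B$ of the disjoint union of $A$ and the new objects is a cofibration. Lifting it against $d_0:\mathcal P(1_X)\to X$ gives a 2-functor $\varphi:B\to\mathcal P(1_X)$ with
$$d_0\varphi=sr,\qquad \varphi i=cs,\qquad \varphi(b)=(srb,x_b,\varphi_b).$$
Put $l=d_1\varphi$. Then $li=s$, and $pl=t$ on objects.

Applying $p$ and $t$ componentwise gives 2-functors $p\varphi,t\varepsilon:B\to\mathcal P(1_Y)$ with the same $d_0$-component. In $p\varphi$, replace each equivalence $p\varphi_b$ by $t\varepsilon_b$, and conjugate the 2-cells $\alpha$ by the $\mu_b$. The resulting 2-functor $\varphi'$ agrees with $t\varepsilon$ on objects and on $A$. It satisfies $d_0\varphi'=d_0t\varepsilon$ and $d_1\varphi'=pl$.

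Since $d_0$ is locally fully faithful, for each 1-cell $g$ there is a unique invertible 2-cell $\varphi'(g)\cong t\varepsilon(g)$ whose $d_0$-component is an identity. Let
$$\theta_g:plg\cong tg$$
be its $d_1$-component. By local faithfulness of $d_0$, these isomorphisms are natural in $g$, respect composition and identities, and are identities on $A$.

*Step 3: making the lift strict and flexible.* For each generator $g$ outside $A$, the cell $tg$ is basic. Since $p$ is an inner fibration, $\theta_g$ lifts to an isomorphism $\kappa_g:lg\cong l'g$ with $l'g$ basic. For generators in $A$, put $l'g=sg$ and $\kappa_g=1$.

Let $l'$ agree with $l$ on objects, and extend $l'$ and $\kappa$ to paths by composition. For a 2-cell $\gamma:g\Rightarrow g'$, put
$$l'\gamma=\kappa_{g'}\cdot l\gamma\cdot\kappa_g^{-1}.$$
This defines a flexible 2-functor with $l'i=s$. We have $p\kappa_g=\theta_g$ for all 1-cells $g$, so naturality of $\theta$ gives $pl'=t$. ∎

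Choose $\mathcal D$ of size $\mathfrak d$. The maps $j_\ell$ for $\ell\in\mathcal D$, together with the maps of [C26, Example 6.4], form a generating set of at most $\mathfrak d$ countable trivial cofibrations. This is the upper bound in Theorem C.

## 5. Proof of Theorem C

### A family of weak equivalences

Let $\mathcal K$ be the category with objects $a_m,b_m$ for $m\in\mathbb N$, both said to have *rank* $m$. A morphism from an object of rank $m$ to one of rank $m'$ is a function $\{0,\dots,m\}\to\{0,\dots,m'\}$. Each object is a retract of every object of at least its rank. Let $\mathcal K_a$ be the full subcategory on the $a_m$. Its inclusion is an equivalence.

Fix a strictly increasing function $f:\mathbb N\to\mathbb N$ with $f(0)>0$. Declare the following unordered pairs *adjacent*:

* any two objects $a_m,a_l$;
* $b_m$ and $b_l$, when $|m-l|\le1$;
* $a_m$ and $b_l$, when $l\ge f(m)$.

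Define $\iota_f:X\to Y_f$ as follows.

* In $\mathbf{Flex}(\mathcal C)$, regard $\mathcal K$ as having only identity higher cells. Let $G$ be its set of morphisms between adjacent objects. Put $X=Q\mathcal K_a$ and $Y_f=Q_G\mathcal K$, as in Variant 2.2.
* In simplicial sets, put $X=N\mathcal K_a$. Let $Y_f\subseteq N\mathcal K$ consist of the simplices whose vertices are pairwise adjacent.

In both cases $\iota_f$ is a monomorphism, and a map into $Y_f$ factors through $X$ exactly when it sends every object to some $a_m$.

**Lemma 5.1.** The map $\iota_f$ is a weak equivalence and is not a fibration.

*Proof.* It is not surjective on objects, so it is not a trivial fibration. It therefore suffices to prove that it is a weak equivalence.

*The flexible case.* Let $\phi:x\to y$ be in $\mathcal K$. For large $m$, we can exhibit $x$ as a retract of $b_m$ by maps $i_x,r_x$ that are composites of members of $G$. For an $a$-object one step suffices, and for a $b$-object we pass through consecutive ranks. Do the same for $y$. Then
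$$\phi=r_y\,(i_y\phi r_x)\,i_x,$$
and the middle factor is an endomorphism of $b_m$, so it lies in $G$.

By Variant 2.2, $UY_f\to\mathcal K$ is a trivial fibration. So is $UX\to\mathcal K_a$, and two-out-of-three finishes this case.

*The simplicial case.* Call $K\to K'$ a *Morita equivalence* if $\operatorname{Fun}(K',Z)\to\operatorname{Fun}(K,Z)$ is an equivalence for every idempotent complete quasi-category $Z$. These maps include the categorical equivalences and satisfy two-out-of-three. The monomorphisms among them are stable under pushout, since their restriction maps are trivial fibrations.

Every quasi-category embeds fully faithfully in an idempotent complete one in which each object is a retract of an object in the image. Every such embedding is a Morita equivalence [HTT, Propositions 5.1.4.2 and 5.1.4.9]. By two-out-of-three, the inclusion of a full subcategory is thus a Morita equivalence whenever every object is a retract of one of its objects.

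Write $Y=Y_f$, and use square brackets for the full subobject on a set of vertices. For $0\le l\le f(k)$, put
$$V_{k,l}=\{a_0,\dots,a_k,\ b_l,\dots,b_{f(k)}\}.$$
If $l<f(k)$, the members of $V_{k,l}$ adjacent to $b_l$ form the set
$$W=\{b_l,b_{l+1}\}\cup\{a_m:f(m)\le l\}.$$
They are pairwise adjacent. Hence $Y[V_{k,l+1}]\to Y[V_{k,l}]$ is a pushout of
$$N\mathcal K[W\setminus\{b_l\}]\to N\mathcal K[W].$$
This is a Morita equivalence, since $b_l$ is a retract of $b_{l+1}$.

The members of $V_{k,f(k)}$ are also pairwise adjacent, and every member of $V_{k,0}$ is a retract of $b_{f(k)}$. So the inclusions of $Y[V_{k,f(k)}]$ into $Y[V_{k,0}]$ and into $N\mathcal K[V_{k,0}]$ are both Morita equivalences. Therefore so is
$$Y[V_{k,0}]\to N\mathcal K[V_{k,0}].$$

Let $k$ vary and apply $\operatorname{Fun}(-,Z)$. We get a levelwise equivalence between towers of categorical fibrations of quasi-categories, and hence an equivalence of their limits. Thus $Y\to N\mathcal K$ is a Morita equivalence. By two-out-of-three, so is $\iota_f$.

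The functor $\mathcal K\to\mathcal K_a$ sending $b_m$ to $a_m$ gives a retraction $r$ of $\iota_f$. Choose a fibrant replacement $\kappa:Y\to Y'$ and a fully faithful map $\lambda:Y'\to Z$ with $Z$ idempotent complete. The maps $\lambda\kappa$ and $\lambda\kappa\iota_fr$ agree on $X$, so they are naturally equivalent. Since $\lambda$ is fully faithful, $\kappa$ and $\kappa\iota_fr$ are naturally equivalent too.

Thus $r$ is inverse to $\iota_f$ in the homotopy category of Joyal's model structure, and $\iota_f$ is a weak equivalence. ∎

### The growth of a trivial cofibration

Let $i:A\to B$ be a trivial cofibration in either setting. It is essentially surjective. So for each new object $v$ we can choose a finite directed path $w_v$, of generators or edges, which runs from an object of $A$ to $v$ and whose composite is an equivalence. Any map from $B$ to an ordinary category sends this composite to an isomorphism.

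Put $S_0(v)=\{v\}$. Obtain $S_{k+1}(v)$ from $S_k(v)$ by adding all new objects on the paths $w_u$ for $u\in S_k(v)$. These sets are finite. Define
$$g_v(k)=|S_{k+1}(v)|.$$
The functions $g_v$ do not depend on $f$.

**Lemma 5.2.** If $\iota_f$ does not have the right lifting property against $i$, then some new object $v$ satisfies $g_v(k)>f(k)$ for all $k$.

*Proof.* Take an unsolvable lifting problem, with bottom map $t:B\to Y_f$. The objects of $A$ map to $a$-objects, and some new object $v$ has $tv=b_m$. Writing $f^k$ for the $k$-th iterate, we claim that
$$t(S_k(v))\supseteq\{b_m,b_{m+1},\dots,b_{f^k(m)}\}.\tag{$\dagger$}$$

This is clear for $k=0$. Suppose it holds for $k$. Put $q=f^k(m)$ and choose $u\in S_k(v)$ with $tu=b_q$. The path $t(w_u)$ composes to an isomorphism of $\mathcal K$, so all its vertices have rank at least $q$.

This path begins at an $a$-object. Its last $a$-object has rank at least $q$, so the following vertex is a $b$-object of rank at least $f(q)$. From there the path stays among the $b$-objects, changes rank by at most one at each step, and ends at $b_q$. It therefore visits all of $b_q,\dots,b_{f(q)}$. The corresponding objects of $w_u$ are new, so they belong to $S_{k+1}(v)$. This proves $(\dagger)$.

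The function $f^{k+1}$ is strictly increasing, and $f^k(0)\ge k$. Hence
$$g_v(k)>f^{k+1}(m)-m\ge f^{k+1}(0)\ge f(k).\qquad∎$$

### Conclusion of the proof

If $i$ has finitely many new objects, each $g_v$ is bounded, whereas $f$ is unbounded. By Lemma 5.2, $\iota_f$ has the right lifting property against $i$. By Lemma 5.1, it is not a fibration. This proves (1).

Now let $J$ be a generating set as in (2). For every $f$ as above, the non-fibration $\iota_f$ fails to lift against some member of $J$. Every function $\mathbb N\to\mathbb N$ is bounded by such an $f$. By Lemma 5.2, the functions $g_v$, as $v$ ranges over the new objects of members of $J$, therefore form a dominating family. Hence $|J|\cdot\aleph_0\ge\mathfrak d$. Since $\mathfrak d$ is uncountable, $|J|\ge\mathfrak d$.

The upper bound for $\mathbf{Flex}$ was proved at the end of §4. ∎

**Corollary 5.3.** The fibrations of Joyal's model structure are not closed under sequential colimits in the arrow category.

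*Proof.* Let $Y^{(k)}\subseteq Y_f$ be full on all the $a_m$ together with $b_0,\dots,b_k$. By $(\dagger)$, a lifting problem against a trivial cofibration that meets one $b$-object meets infinitely many. So each $X\to Y^{(k)}$ is a fibration. Their colimit is $\iota_f$, which is not. ∎
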